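\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spr}{\operatorname{Sp}_{\rm res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quadratic boson Hamiltonians with semibounded quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bogoliubov Hamiltonian is a selfadjoint operator on a bosonic Fock space
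whose unitary group implements a linear symplectic flow. It need not be
bounded from below, even if the classical energy $A$ is positive. We give
necessary and sufficient conditions in terms of $A$. To every $A\ge0$ we
attach an explicit function $\nu(s)$, $s>0$, built from the complex
structure that $A+s$ defines on phase space. A Bogoliubov Hamiltonian exists
if and only if $\nu$ is finite, it is bounded from below if and only if $\nu$
is integrable at~$0$, and it has a ground state if and only if $\nu$ is
bounded. For normally ordered Hamiltonians we show that the lowest energy
agrees with second order perturbation theory up to an optimal factor~$2$.
We require no spectral gap, no injectivity and no smallness of the pairing
term.
\end{abstract}

\tableofcontents

\section*{Introduction}

Free fields in external potentials and the excitations of a Bose condensate
are described by Hamiltonians that are quadratic in creation and annihilation
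operators. The classical datum is a real linear selfadjoint operator $A$ on a
complex Hilbert space $V$. With $J$ denoting multiplication by $i$, its flow
is $\gamma(t)=e^{tJA}$. A {\it quantization} of $A$, also called a
{\it Bogoliubov Hamiltonian}, is a selfadjoint operator $H$ on the Fock space
over $V$ that moves the Weyl operators along this flow:
\[ e^{itH}W(v)e^{-itH}=W(\gamma(t)v). \]
If $A=h+k$, with $h$ complex linear and $k$ antilinear, then formally
\begin{equation}\label{eq:formal}
H=\sum_{i,j}h_{ij}a_i^*a_j-\frac12\sum_{i,j}
\big(k_{ij}a_i^*a_j^*+\overline{k_{ij}}\,a_ia_j\big)+\mathrm{const},
\end{equation}
and the constant may be infinite. The basic stability problem is to decide
from $A$ whether $H$ exists and is bounded from below. This is the problem we
solve.

The subject goes back to Friedrichs and Berezin (\cite{Fr53}, \cite{Be66}).
Bruneau and Derezi\'nski \cite{BD07} say that $\gamma$ is of {\it type~II} if
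it has a quantization bounded from below. For simultaneously diagonal $h$ and
$k$ they showed that this means
\begin{equation}\label{eq:diag}
|k_n|\le h_n\quad\text{for all }n\qquad\text{and}\qquad
\sum_n\frac{|k_n|^2}{h_n(1+h_n)}<\infty ,
\end{equation}
and they left the general characterization open. Later work gave sufficient
conditions (\cite{GS13}, \cite{BB16}, \cite{NNS16}, \cite{De17}). Closest to
ours are the results of Nam, Napi\'orkowski and Solovej \cite{NNS16}. They
diagonalize $A$ by an implementable transformation if $h>0$ and
$h^{-1/2}kh^{-1/2}$ is Hilbert--Schmidt of operator norm less than~$1$. They
also bound the normally ordered Hamiltonian from below if $A\ge0$ and
$kh^{-1/2}$ is Hilbert--Schmidt. For bounded $A$, Neeb \cite{Ne10} determined
the open cone on which the metaplectic representation is semibounded. We know
of no earlier criterion that is necessary and sufficient for general $h$
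and~$k$.

Our starting point is an idea of Neeb and Zellner \cite{NZ13}. An energy that
is bounded from below along an orbit of the Heisenberg group has a positive
quadratic part $Q$. If $Q$ dominates the symplectic form, it determines a
complex structure, whatever the spectrum of the flow may be, and the Fock
representation of that structure has positive energy. In this way they decide
when an oscillator group has {\it some} non-trivial semibounded
representation. In our problem the Fock representation is prescribed, so we
have to measure how far the complex structure of $Q$ is from $J$. Since $A$
may be degenerate, we apply the construction to $A+s$ for $s>0$. The
resulting scalar product is represented by
\[ g_s=\frac1\pi\lim_{R\to\infty}\int_{-R}^R
J^{-1}(A+s+\tau J)^{-1}J\,d\tau , \]
and its distance from the given one is measured by
\[ \nu(s)=\tfrac18\tr\big(g_s+g_s^{-1}-2\big)\in[0,\infty]. \]
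Our main result, Theorem~\ref{thm:main}, is that $A$ has a quantization
bounded from below if and only if
\[ A\ge0\qquad\text{and}\qquad\int_0^1\nu(s)\,ds<\infty . \]
The same function decides the two neighboring questions. An operator $A\ge0$
has a quantization if and only if $\nu$ is finite
(Proposition~\ref{prop:energy}), and the quantization has a ground state if
and only if $\nu$ is bounded (Theorem~\ref{thm:ground}).

After the preparations in Sections~\ref{sec:1} and~\ref{sec:2}, we apply the
same construction to time averages of the scalar product of $V$. This shows in
Section~\ref{sec:3} that every Bogoliubov Hamiltonian, semibounded or not, is
conjugate to one for which $k$ is Hilbert--Schmidt. Section~\ref{sec:4} treats
the normally ordered form $H_A$, which is \eqref{eq:formal} with constant~$0$.
For $A\ge0$ we prove
\[ -\Delta\le\inf H_A\le-\tfrac12\Delta,\qquad
\Delta=\sum_{i,j}\frac{|k_{ij}|^2}{h_i+h_j}, \]
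written here in an eigenbasis of $h$, although none is needed
(Theorem~\ref{thm:normal}). Since
$\Delta\le\frac12\sum_{i,j}|k_{ij}|^2/h_i$, this contains the semiboundedness
result of \cite{NNS16}, whose hypothesis is not necessary
(Example~\ref{ex:nns}). One might expect \eqref{eq:diag} to extend to
non-commuting coefficients in the same way. Example~\ref{ex:naive} shows that
it does not, even for bounded $k$.

Several of our tools are classical. Complex structures defined by a positive
energy occur in \cite{We69}, \cite{AM75} and \cite{BSZ92}, and related
resolvent integrals are used in \cite{GS13} and \cite{De17}. Adding a small
mass and controlling the particle number as it is removed is the usual
infrared regularization (cf.\ \cite{GLL01}). The factor $2$ in
Section~\ref{sec:4} was suggested by the comparison of the Hellinger distance
with the triangular discrimination (cf.\ \cite{To00}).

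\section{Quantizations on Fock space}\label{sec:1}

In this section we fix notation and state the results on Fock space that we
use without proof. Throughout, $V$ is a separable complex Hilbert space whose
scalar product $\la\cdot,\cdot\ra$ is antilinear in the first argument. We put
\[ (v,w):=\operatorname{Re}\la v,w\ra,\qquad Jv:=iv,\qquad
\omega(v,w):=(Jv,w). \]
Operators on $V$ are real linear unless stated otherwise. Transposes, traces,
determinants and the Hilbert--Schmidt norm $\|\cdot\|_2$ refer to the real
Hilbert space $V$. An operator $B$ with $J$-invariant domain is the sum of its
{\it linear part} $\frac12(B-JBJ)$ and its {\it antilinear part}
$\frac12(B+JBJ)$.

Let $\Sp(V)$ be the group of bounded invertible operators $S$ with
$S^\top JS=J$. Each of them has a polar decomposition $S=ue^X$, with $u$
unitary and $X$ symmetric and antilinear. The subgroup $\Spr(V)$ is defined by
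$\|S^\top S-1\|_2<\infty$. We call a subset of $\Spr(V)$ {\it bounded} if this
norm is bounded on it. Products and inverses of bounded subsets are bounded.

On the bosonic Fock space $\cF(V)$ we have the vacuum $\Omega$, the number
operator $N$, the fields $\phi(v)=(a(v)+a^*(v))/\sqrt2$ and the Weyl operators
$W(v)=e^{i\phi(v)}$. The following facts are standard (\cite{Sh62},
\cite{Be66}, \cite{DG13}).
\begin{description}
\item[\rm(F1)] The Weyl operators act irreducibly. For $S\in\Sp(V)$, a unitary
$U_S$ with $U_SW(v)U_S^*=W(Sv)$ for all $v$ exists if and only if
$S\in\Spr(V)$.
\item[\rm(F2)] For $S=ue^X\in\Spr(V)$ and $w\in V$, we have
$\|N^{1/2}U_S\Omega\|^2=\frac12\|\sinh X\|_2^2$ and
\[ |\la W(w)\Omega,U_S\Omega\ra|\le|\la\Omega,U_S\Omega\ra|
=\det(\cosh X)^{-1/4}. \]
\end{description}
In particular, a subset of $\Spr(V)$ is bounded if
$|\la\Omega,U_S\Omega\ra|$ has a positive lower bound on it.

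\begin{defn}
Let $A$ be a selfadjoint operator on the real Hilbert space $V$. A selfadjoint
operator $H$ on $\cF(V)$ is a {\it quantization} of $A$ if $JA$ generates a
strongly continuous one-parameter group $\gamma$ and
$e^{itH}W(v)e^{-itH}=W(\gamma(t)v)$ for all $t\in\R$ and $v\in V$.
\end{defn}

\begin{rem}\label{rem:cov}
(a) Every strongly continuous one-parameter group in $\Sp(V)$ arises from a
selfadjoint $A$. Indeed, $\gamma(t)^\top=J\gamma(-t)J^{-1}$ shows that its
generator $D$ satisfies $D^\top=JDJ$, so that $A:=-JD$ is selfadjoint.

(b) By irreducibility, two quantizations of $A$ differ by a real constant. If
$h$ is complex linear and selfadjoint, then $\dG(h)$ is a quantization of~$h$.

(c) If $H$ quantizes $A$ and $T\in\Spr(V)$, then $U_T^*HU_T$ quantizes
$T^\top AT$, because $T^{-1}J=JT^\top$.
\end{rem}

\begin{defn}
For a complex subspace $\cD\subseteq V$, let $\cF_0(\cD)\subseteq\cF(V)$ be
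the algebraic symmetric algebra over $\cD$. Let $A$ be a symmetric real
bilinear form on $\cD$. For a finite dimensional complex subspace
$V_0\subseteq\cD$ with real orthonormal basis $(e_a)$, we consider on
$\cF_0(V_0)$ the quadratic form of
\[ H_A:=\frac12\sum_{a,b}A(e_a,e_b)\,{:}\phi(Je_a)\phi(Je_b){:}\,. \]
The normal ordering makes these forms compatible as $V_0$ grows. They define
the {\it normally ordered form} $H_A$ on $\cF_0(\cD)$, and $\inf H_A$ denotes
its infimum on unit vectors. It is the expression \eqref{eq:formal} with
constant~$0$, where $k_{ij}=\la f_i,kf_j\ra$ for a complex orthonormal basis
$(f_i)$.
\end{defn}

We say that a selfadjoint operator $A$ has {\it Hilbert--Schmidt pairing} if
$A=h+k$, where $h$ is complex linear and selfadjoint and $k$ is antilinear,
symmetric and Hilbert--Schmidt. The next result is due to Berezin \cite{Be66};
see \cite{BD07} for a proof.

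\begin{thm}\label{thm:berezin}
If $A=h+k$ has Hilbert--Schmidt pairing, then $H_A$ is the form of an
essentially selfadjoint operator on $\cF_0(\cD(h))$. Its closure, also denoted
$H_A$, is a quantization of~$A$.
\end{thm}

The essential selfadjointness is usually stated on the finite particle vectors
in the domain of $\dG(h)$. This is equivalent, since the pairing term is
bounded on each $n$-particle space.

\begin{lem}\label{lem:pos}
If the form $H_A$ is bounded from below, then $A\ge0$ on $\cD$.
\end{lem}

\begin{proof}
For $\dim V_0<\infty$, the space $\cF_0(V_0)$ is dense in the Schwartz space
of $\cF(V_0)$, on which $H_A$ is continuous. The lower bound therefore applies
to the Schwartz vectors $W(tv)\Omega$, $v\in V_0$, $t\in\R$. From
$W(v)^*\phi(w)W(v)=\phi(w)+\omega(v,w)$ we see that their energy is
$\frac12t^2A(v,v)$. Hence $A(v,v)\ge0$.
\end{proof}

\section{Complex structures defined by positive forms}\label{sec:2}

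We now attach a scalar product $g_B$ to each strictly positive operator $B$.
Its two essential properties are symplectic covariance
(Proposition~\ref{prop:g}) and Lipschitz dependence on $B$ in the
Hilbert--Schmidt norm (Lemma~\ref{lem:lip}).

\begin{defn}
Let $B$ be selfadjoint with $B\ge c>0$. Write $V_Q:=\cD(B^{1/2})$ for the real
Hilbert space with scalar product $Q(v,w):=(B^{1/2}v,B^{1/2}w)$. As in
\cite{NZ13}, define $\eta$ by
\[ Q(\eta v,w)=\omega(v,w),\qquad v,w\in V_Q . \]
Then $\eta=B^{-1}J$ is bounded, skew-adjoint and injective on $V_Q$. In its
polar decomposition $\eta=I|\eta|$, the factor $I$ is therefore a
$Q$-orthogonal complex structure commuting with $|\eta|$. We put
\[ g_B(v,w):=Q(|\eta|v,w),\qquad v,w\in V_Q. \]
If this form is bounded for the norm of $V$, we identify it with an operator
on~$V$.
\end{defn}

\begin{prop}\label{prop:g}
The forms $g_B$ have the following properties.
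\begin{description}
\item[\rm(a)] $g_{S^\top BS}(v,w)=g_B(Sv,Sw)$ for $S\in\Sp(V)$, and $g_B=1$ if
$B$ is complex linear.
\item[\rm(b)] If $g_B$ is bounded, then it is invertible, $S:=g_B^{-1/2}$
belongs to $\Sp(V)$, and $S^\top BS$ is complex linear.
\item[\rm(c)] For $v,w\in V_Q$,
\[ g_B(v,w)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R
\big((B+\tau J)^{-1}Jv,Jw\big)\,d\tau . \]
\end{description}
\end{prop}

\begin{proof}
(a) The definition only involves $Q$ and $\omega$, and $S$ preserves $\omega$.
If $B$ commutes with $J$, then $|\eta|=B^{-1}$.

(b) Write $g=g_B$. The complex structure $I$ preserves $g$, and
$\omega(v,w)=g(Iv,w)$. The Cauchy--Schwarz inequality yields
\[ \omega(v,w)^2\le g(v,v)\,\|g\|\,\|w\|^2, \]
so that $g\ge\|g\|^{-1}$. Now $I=g^{-1}J$ on $V_Q$, and $I^2=-1$ gives
$Jg^{-1}J^{-1}=g$. Taking square roots, we get $SJS=J$. Therefore $S$ is
symplectic and $S^{-1}IS=J$. Since $I$ preserves $V_Q$ and $Q$, it follows
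that $J$ preserves the closed form $Q(S\cdot,S\cdot)$ and its domain. This
form belongs to $S^\top BS$.

(c) The formula $\pi|y|=\int_\R y^2(1+\tau^2y^2)^{-1}d\tau$ and the spectral
theorem give
\[ \pi g_B(v,w)=\int_\R Q\big((1-\tau^2\eta^2)^{-1}\eta v,\eta w\big)\,d\tau. \]
Here $(1-\tau^2\eta^2)^{-1}$ is the even part in $\tau$ of
$(1+\tau\eta)^{-1}$. It remains to observe that
$(1+\tau\eta)^{-1}\eta v=(B+\tau J)^{-1}Jv$ and $Q(x,\eta w)=(x,Jw)$.
\end{proof}

\begin{lem}\label{lem:lip}
Let $h$ be complex linear and selfadjoint. Let $B_1,B_2\ge c>0$ be selfadjoint
operators that differ from $h$ by operators of norm at most $m$. If $B_1-B_2$
is Hilbert--Schmidt, then so is $g_{B_1}-g_{B_2}$, and
\[ \|g_{B_1}-g_{B_2}\|_2\le C(c,m)\,\|B_1-B_2\|_2 . \]
In particular, $g_B-1$ is Hilbert--Schmidt if $B\ge c>0$ has Hilbert--Schmidt
pairing.
\end{lem}

\begin{proof}
From $((B_j\pm\tau J)v,v)\ge c\|v\|^2$ we get
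$\|(B_j+\tau J)^{-1}\|\le c^{-1}$. Since $(hv,Jv)=0$, we also have
$\|(h+\tau J)v\|\ge|\tau|\,\|v\|$, and hence
$\|(B_j+\tau J)^{-1}\|\le2/|\tau|$ for $|\tau|\ge2m$. Thus
\[ (B_1+\tau J)^{-1}-(B_2+\tau J)^{-1}
=(B_1+\tau J)^{-1}(B_2-B_1)(B_2+\tau J)^{-1} \]
is integrable over $\R$ in the Hilbert--Schmidt norm, and
Proposition~\ref{prop:g}(c) gives the estimate. For the last assertion,
compare $B$ with its linear part $h=\frac12(B+JBJ^{-1})\ge c$, for which
$g_h=1$.
\end{proof}

\section{The reduction to Hilbert--Schmidt pairings}\label{sec:3}

Theorem~\ref{thm:form} below says that Berezin's Hamiltonians exhaust all
Bogoliubov Hamiltonians up to conjugation. We obtain it by averaging the
scalar product of $V$ over a short time interval and applying
Section~\ref{sec:2} to the average. No positivity of $A$ is needed here.
Integrals of operators are taken in the weak sense.

\begin{thm}\label{thm:form}
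A selfadjoint operator $A$ has a quantization if and only if $T^\top AT$ has
Hilbert--Schmidt pairing for some $T\in\Spr(V)$. For each such $T$, the
quantizations of $A$ are the operators
$U_TH_{T^\top AT}U_T^*+\mathrm{const}$.
\end{thm}

\begin{proof}
The sufficiency and the last statement follow from Theorem~\ref{thm:berezin}
and Remark~\ref{rem:cov}.

Let $H$ be a quantization of $A$. By (F1), $\gamma(t)\in\Spr(V)$ for all $t$.
Since $\la\Omega,e^{itH}\Omega\ra\to1$ for $t\to0$, (F2) provides
$\varepsilon,C>0$ with
\[ \|\gamma(t)^\top\gamma(t)-1\|_2\le C\qquad\text{for }|t|\le2\varepsilon. \]
For these $t$, the symplectic operator $\gamma(t)^\top\gamma(t)$ lies between
$(1+C)^{-1}$ and $1+C$. For $|u|\le\varepsilon$ put
\[ G_u:=\frac1\varepsilon\int_u^{u+\varepsilon}\gamma(t)^\top\gamma(t)\,dt . \]
These operators satisfy the same bounds, and
\[ G_u=\gamma(u)^\top G_0\gamma(u),\qquad
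\|G_u-G_0\|_2\le2C|u|/\varepsilon . \]
Let $g:=g_{G_0}$. Lemma~\ref{lem:lip}, with $h=0$, and
Proposition~\ref{prop:g}(a) show that $g-1$ is Hilbert--Schmidt and that
\[ \|\gamma(u)^\top g\gamma(u)-g\|_2=O(|u|). \]

Hence $T:=g^{-1/2}\in\Spr(V)$. The group $\beta(u):=T^{-1}\gamma(u)T$ is
generated by $JA'$, where $A':=T^\top AT$, and it satisfies
$\|\beta(u)^\top\beta(u)-1\|_2=O(|u|)$. As $\beta(u)$ is symplectic,
\[ [\beta(u),J]=J\beta(u)\big((\beta(u)^\top\beta(u))^{-1}-1\big). \]
The operators $u^{-1}[\beta(u),J]$ are therefore bounded in the
Hilbert--Schmidt norm. Along some sequence $u\to0$ they converge weakly to a
Hilbert--Schmidt operator $K$.

For $v\in\cD(A')$, the difference quotients $u^{-1}(\beta(u)Jv-Jv)$ then
converge weakly to $-A'v+Kv$. Pairing them with vectors in the domain of
$(JA')^\top$ shows that $Jv\in\cD(A')$ and $JA'Jv=-A'v+Kv$. So $\cD(A')$ is
$J$-invariant, and the antilinear part of $A'$ is the restriction of
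$\frac12K$. It is symmetric, so that the linear part $A'-\frac12K$ is
selfadjoint.
\end{proof}

Averaging over all of $\R$ removes the pairing term altogether.

\begin{prop}\label{prop:eigen}
If a quantization $H$ of $A$ has an eigenvector, then $T^\top AT$ is complex
linear for some $T\in\Spr(V)$.
\end{prop}

\begin{proof}
Choose $v\in V$ such that $W(v)\Omega$ is not orthogonal to the eigenvector,
and put $f(t):=\la W(v)\Omega,e^{itH}W(v)\Omega\ra$. By Wiener's Theorem,
$|f|^2$ has a positive mean value $m$ on $\R$. Since $|f|\le1$, the set
$\Lambda:=\{t:|f(t)|^2\ge m/2\}$ has lower density at least $m/2$. By (F2),
\[ |f(t)|=|\la W(v-\gamma(t)v)\Omega,e^{itH}\Omega\ra|
\le|\la\Omega,e^{itH}\Omega\ra|, \]
so that $\gamma(\Lambda)$ is bounded in $\Spr(V)$. At most $2/m$ translates of
$\Lambda$ can be pairwise disjoint. For a maximal disjoint family
$\Lambda+t_1,\dots,\Lambda+t_r$, we have
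$\R=\bigcup_j(t_j+\Lambda-\Lambda)$. Hence $\gamma(\R)$ is bounded.

Let $G$ be a weak cluster point of
$R^{-1}\int_0^R\gamma(t)^\top\gamma(t)\,dt$ for $R\to\infty$. Then $G$ is
positive and invertible, $G-1$ is Hilbert--Schmidt, and
$\gamma(t)^\top G\gamma(t)=G$. By Proposition~\ref{prop:g} and
Lemma~\ref{lem:lip}, $g_G$ has the same properties and
$T:=g_G^{-1/2}\in\Spr(V)$. The operators $T^{-1}\gamma(t)T$ are orthogonal and
symplectic, so they commute with $J$.
\end{proof}

\section{Normally ordered Hamiltonians}\label{sec:4}

In this section we determine $\inf H_A$ up to a factor~$2$
(Theorem~\ref{thm:normal}). In view of Lemma~\ref{lem:pos}, we consider a form
$A\ge0$ on a dense complex subspace $\cD\subseteq V$. Put
\[ h:=\tfrac12\big(A+A(J\cdot,J\cdot)\big),\qquad k:=A-h . \]
Then $h\pm k\ge0$, that is, $|k(v,v)|\le h(v,v)$. We assume that $h$ is
closable, and we also write $h$ for its closure and for the corresponding
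complex linear operator. The form $k$ extends continuously to $\cD(h^{1/2})$.
For $t>0$, the form $k(e^{-th}\cdot,e^{-th}\cdot)$ thus defines a bounded
symmetric antilinear operator $k_t$. We put
\[ \Delta(h,k):=\int_0^\infty\|k_t\|_2^2\,dt\in[0,\infty]. \]
In a complex orthonormal eigenbasis of $h$, if there is one, this is
$\sum_{i,j}|k_{ij}|^2/(h_i+h_j)$, with $0/0:=0$.

Let $\cY_0$ be the space of symmetric antilinear operators of finite rank with
range in $\cD(h^{1/2})$. For $Y\in\cY_0$ we define
\[ \delta(Y):=-\tr(kY)-\tr(hY^2), \]
where the traces are computed on the range of $Y$.

\begin{lem}\label{lem:var}
$\Delta(h,k)=\sup\{\delta(Y):Y\in\cY_0,\ Y(V)\subseteq\cD\}$.
\end{lem}

\begin{proof}
Each $Y\in\cY_0$ is a finite sum $\sum_j\la\cdot,u_j\ra u_j$ with
$u_j\in\cD(h^{1/2})$. Both
\[ \tr(kY)=2\sum_jk(u_j,u_j)\qquad\text{and}\qquad
\tr(hY^2)=\|h^{1/2}Y\|_2^2 \]
depend continuously on the $u_j$ in the graph norm of $h^{1/2}$. The supremum
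$d$ in the assertion may therefore be taken over all of $\cY_0$. By scaling,
$d$ is the smallest constant with
\begin{equation}\label{eq:cs}
\tr(kY)^2\le4d\,\tr(hY^2)\qquad\text{for }Y\in\cY_0 .
\end{equation}
Let $\cY$ be the real Hilbert space of symmetric antilinear Hilbert--Schmidt
operators. Define the selfadjoint operator $L\ge0$ on $\cY$ by
$e^{-tL}Y=e^{-th}Ye^{-th}$. This semigroup preserves $\cY_0$, and for
$Y\in\cY_0$ we have
\[ \|L^{1/2}Y\|_2^2=2\tr(hY^2),\qquad \tr(k_tY)=\tr(k\,e^{-tL}Y). \]

Suppose that $d<\infty$. By \eqref{eq:cs}, there is a $y\in\cY$ with
$\|y\|_2^2\le2d$ and $\tr(kY)=\tr(y\,L^{1/2}Y)$ on $\cY_0$. Then
$k_t=L^{1/2}e^{-tL}y$, and the spectral theorem gives
$\Delta(h,k)\le\frac12\|y\|_2^2\le d$.

Suppose that $\Delta:=\Delta(h,k)<\infty$. Then $k_t\in\cY$ for all $t>0$, and
$k_{t+u}=e^{-uL}k_t$. For $Y\in\cY_0$, the function $\tr(k_{2t}Y)$ tends to
$\tr(kY)$ for $t\to0$. It tends to $0$ for $t\to\infty$, because
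$h^{1/2}e^{-th}u_j\to0$. Its derivative is $-2\tr(k_t\,Le^{-tL}Y)$. Hence
\[ \tr(kY)^2\le4\Delta\int_0^\infty\|Le^{-tL}Y\|_2^2\,dt=4\Delta\tr(hY^2), \]
which means that $d\le\Delta$.
\end{proof}

\begin{thm}\label{thm:normal}
The form $H_A$ is bounded from below if and only if $\Delta(h,k)<\infty$. In
this case
\[ -\Delta(h,k)\le\inf H_A\le-\tfrac12\Delta(h,k). \]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:var}, it suffices to show, for each finite dimensional
complex subspace $V_0\subseteq\cD$, that the infimum of $H_A$ on $\cF_0(V_0)$
lies between $-\sup\delta$ and $-\frac12\sup\delta$. Here the suprema are
taken over the $Y$ with range in $V_0$. So we may assume that $V=V_0$ and work
on the Schwartz space of $\cF(V)$.

Let $X$ be symmetric and antilinear, and put $S=e^X$. From
$\|\phi(v)U_S\Omega\|^2=\frac12\|S^{-1}v\|^2$ and $S^{-1}J=JS$, we obtain for
the energy of $U_S\Omega$ the value
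\[ E(X)=\tfrac14\tr\big(A(e^{2X}-1)\big)
=\tfrac14\tr\big(h(\cosh2X-1)\big)+\tfrac14\tr(k\sinh2X). \]
The second equality holds because antilinear operators have trace~$0$. For
$s>0$, Proposition~\ref{prop:g}(b) and Remark~\ref{rem:cov} show that
$H_A+sN=H_{A+s}$ has a ground state of the form $U_{e^X}\Omega$. Taking the
infimum over $s>0$, we get $\inf H_A=\inf_XE(X)$.

Given $Y$, define $X$ by $\sinh2X=2Y$. Then
$\cosh2X-1=\sqrt{1+4Y^2}-1\le2Y^2$, so that
$E(X)\le-\frac12\delta(Y)$. This proves the upper bound.

Given $X$, put $Z:=\tanh X$ and choose a real orthonormal eigenbasis $(e_a)$
of $Z$, with eigenvalues $z_a\in\,]{-1},1[$. For $h_a:=h(e_a,e_a)$ and
$k_a:=k(e_a,e_a)$ we have $|k_a|\le h_a$ and
\[ E(X)=\frac12\sum_a\frac{h_az_a^2+k_az_a}{1-z_a^2}. \]
Each term can be estimated by
\[ \frac{h_az_a^2+k_az_a}{1-z_a^2}-\Big(\frac12h_az_a^2+k_az_a\Big)
=\frac{z_a^2\big(h_a(1+z_a^2)+2k_az_a\big)}{2(1-z_a^2)}\ge0 . \]
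Summation gives
$E(X)\ge\frac14\tr(hZ^2)+\frac12\tr(kZ)=-\delta(Z/2)$, which proves the lower
bound.
\end{proof}

\begin{rem}
Both constants are optimal. For one mode with $|k|\le h$ we have
$\inf H_A=\frac12(\sqrt{h^2-|k|^2}-h)$ and $\Delta=|k|^2/(2h)$. The lower
bound is attained for $|k|=h$, and the upper bound is approached for $k\to0$.
The number $-\Delta/2$ is the energy predicted by second order perturbation
theory.
\end{rem}

\begin{ex}\label{ex:nns}
On the Hilbert sum $\bigoplus_{n\ge1}\C^2$, let $h$ and $k$ have the blocks
\[ h^{(n)}=\begin{pmatrix}n^{-2}&0\\0&1\end{pmatrix},\qquad
k^{(n)}v=\frac1{2n}\begin{pmatrix}0&1\\1&0\end{pmatrix}\overline v . \]
Then $A\ge0$ and $\Delta\le\sum_n1/(2n^2)$, so that $H_A$ is bounded from
below. Every block of $kh^{-1/2}$ and of $h^{-1/2}kh^{-1/2}$ has an entry
$\frac12$, so neither operator is compact.
\end{ex}

\section{Semibounded quantizations}\label{sec:5}

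We now combine the preceding sections. The link between the classical and the
quantum side is that $\nu(s)$ is the mean particle number in the ground state
of $H+sN$, and hence the derivative of its ground state energy.

\begin{defn}
For a selfadjoint operator $A\ge0$ and $s>0$, put $g_s:=g_{A+s}$ and
\[ \nu(s):=\tfrac18\tr\big(g_s+g_s^{-1}-2\big)
=\tfrac18\|g_s^{1/2}-g_s^{-1/2}\|_2^2 . \]
If the form $g_s$ is unbounded, we put $\nu(s):=\infty$. Thus $\nu(s)$ is
finite if and only if $g_s-1$ is Hilbert--Schmidt.
\end{defn}

\begin{prop}\label{prop:energy}
For $A\ge0$, the following are equivalent:
\begin{description}
\item[\rm(a)] $A$ has a quantization $H$.
\item[\rm(b)] $\nu(s)<\infty$ for all $s>0$.
\item[\rm(c)] $\nu(s)<\infty$ for some $s>0$.
\end{description}
In this case $\nu$ is non-increasing. For $s>0$, the operator $H+sN$ has a
selfadjoint realization $H_s$ that quantizes $A+s$ and has a finite ground
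state energy $e(s)$, and
\begin{equation}\label{eq:energy}
\inf\Spec(H)=e(s)-\int_0^s\nu(u)\,du\in[-\infty,\infty[\,.
\end{equation}
\end{prop}

\begin{proof}
(c)$\Rightarrow$(a): By Proposition~\ref{prop:g}(b), $T:=g_s^{-1/2}$ lies in
$\Spr(V)$ and $T^\top(A+s)T$ is complex linear. Subtracting $sg_s^{-1}$, we
see that $T^\top AT$ has Hilbert--Schmidt pairing. Now
Theorem~\ref{thm:form} applies.

(a)$\Rightarrow$(b): Choose $T$ as in Theorem~\ref{thm:form}, and put
$A':=T^\top AT$ and $M:=T^\top T$. For $s>0$, the operator
$A'+sM=T^\top(A+s)T$ has a positive lower bound and Hilbert--Schmidt pairing.
By Lemma~\ref{lem:lip} and Proposition~\ref{prop:g}(a), $g_s-1$ is
Hilbert--Schmidt.

(b)$\Rightarrow$(c) is trivial.

We keep this notation to prove the remaining statements. On
$\cF_0(\cD(A'))$ we have $H_{A'+sM}=H_{A'}+sH_M$. By Remark~\ref{rem:cov},
$U_TH_MU_T^*$ differs from $N$ by a constant. Hence
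$\cC:=U_T\cF_0(\cD(A'))$ is a core for $H$ and is contained in $\cD(N)$. By
Theorem~\ref{thm:berezin}, the closure $H_s$ of $(H+sN)|_{\cC}$ quantizes
$A+s$.

For $S:=g_s^{-1/2}$, the operator $h_s:=S^\top(A+s)S$ is complex linear and
positive. So $U_S^*H_sU_S=\dG(h_s)+e(s)$ for a real number $e(s)$. It follows
that $\psi_s:=U_S\Omega$ is a ground state of $H_s$ with energy $e(s)$, and
(F2) gives $\|N^{1/2}\psi_s\|^2=\nu(s)$.

Choose unit vectors $x_j\in\cC$ converging to $\psi_s$ in the graph norm of
$H_s$. On $\cC$ we have
\[ \tfrac s2N=H_s-H_{s/2}\le H_s-e(s/2). \]
Hence $N^{1/2}x_j$ is a Cauchy sequence, and it converges to $N^{1/2}\psi_s$.
With $H_0:=H$, this leads to
\begin{equation}\label{eq:trial}
\la x_j,H_ux_j\ra\to e(s)+(u-s)\nu(s)\qquad\text{for }u\ge0 .
\end{equation}
In particular, $e(u)\le e(s)+(u-s)\nu(s)$ for all $u,s>0$. Exchanging $u$ and
$s$, we obtain
\[ (s-u)\nu(s)\le e(s)-e(u)\le(s-u)\nu(u)\qquad\text{for }0<u<s. \]
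Thus $\nu$ is non-increasing and $e(s)-e(u)=\int_u^s\nu$. Finally, $\cC$ is a
common core and $N\ge0$, so that
\[ \inf\Spec(H)=\inf_{x\in\cC,\,\|x\|=1}\ \inf_{u>0}\la x,(H+uN)x\ra
=\lim_{u\to0}e(u). \qedhere \]
\end{proof}

\begin{thm}[Characterization of semibounded quantizations]\label{thm:main}
For a selfadjoint operator $A$ on the real Hilbert space $V$, the following
are equivalent:
\begin{description}
\item[\rm(a)] $A$ has a quantization that is bounded from below.
\item[\rm(b)] $A\ge0$ and $\int_0^1\nu(s)\,ds<\infty$.
\item[\rm(c)] $A\ge0$, the operator $g_1-1$ is Hilbert--Schmidt, and the
linear and antilinear parts of $g_1^{-1/2}Ag_1^{-1/2}=h+k$ satisfy
$\Delta(h,k)<\infty$.
\item[\rm(d)] There is a $T\in\Spr(V)$ such that $T^\top AT=h+k$ is
non-negative, has Hilbert--Schmidt pairing and satisfies
$\Delta(h,k)<\infty$.
\end{description}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): Choose $T$ as in Theorem~\ref{thm:form}. Then
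$H_{T^\top AT}$ is bounded from below, so that $A\ge0$ by
Lemma~\ref{lem:pos}. The integral is finite by \eqref{eq:energy}.

(b)$\Rightarrow$(c): By Proposition~\ref{prop:energy}, $\nu(1)$ is finite and
$A$ has a quantization bounded from below. For $T:=g_1^{-1/2}$, the first step
of the proof of that proposition shows that $T^\top AT=h+k$ has
Hilbert--Schmidt pairing. By Theorem~\ref{thm:form}, $H_{h+k}$ is bounded from
below. Now Theorem~\ref{thm:normal}, with $\cD=\cD(h)$, gives
$\Delta(h,k)<\infty$.

(c)$\Rightarrow$(d): Take $T:=g_1^{-1/2}$.

(d)$\Rightarrow$(a): By Theorems~\ref{thm:form} and~\ref{thm:normal}, the
operator $U_TH_{h+k}U_T^*$ quantizes $A$ and is bounded from below by
$-\Delta(h,k)$.
\end{proof}

The next theorem decides when a positive quadratic Hamiltonian can be
diagonalized. The equivalence of its first two conditions is related to
Weinless' uniqueness theorem for vacua \cite{We69}.

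\begin{thm}\label{thm:ground}
For a selfadjoint operator $A\ge0$, the following are equivalent:
\begin{description}
\item[\rm(a)] $A$ has a quantization $H$ for which $\inf\Spec(H)$ is an
eigenvalue.
\item[\rm(b)] $T^\top AT$ is complex linear for some $T\in\Spr(V)$.
\item[\rm(c)] $\sup_{s>0}\nu(s)<\infty$.
\end{description}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) follows from Proposition~\ref{prop:eigen}.

(b)$\Rightarrow$(c): Use this $T$ in the proof of
Proposition~\ref{prop:energy}, with $H:=U_T\dG(T^\top AT)U_T^*$. Then $H\ge0$,
and $x:=U_T\Omega\in\cC$ satisfies $Hx=0$. From \eqref{eq:energy} and the
monotonicity of $\nu$ we get
\[ s\nu(s)\le e(s)\le s\la x,Nx\ra . \]

(c)$\Rightarrow$(a): By Proposition~\ref{prop:energy}, $A$ has a quantization
$H$, and $E:=\inf\Spec(H)=\lim_{s\to0}e(s)$ is finite. Since closed forms are
lower semicontinuous, \eqref{eq:trial} with $u=0$ implies
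\[ \|(H-E)^{1/2}\psi_s\|^2\le e(s)-E\to0\qquad\text{for }s\to0. \]
Every weak cluster point $\psi$ of $\psi_s$ for $s\to0$ therefore satisfies
$H\psi=E\psi$. From (F2) and $\log\cosh x\le\frac12\sinh^2x$ we obtain
$|\la\Omega,\psi_s\ra|\ge e^{-\nu(s)/4}$. Hence $\psi\ne0$.
\end{proof}

\begin{ex}\label{ex:naive}
In view of Theorem~\ref{thm:normal}, the natural guess for a general version
of \eqref{eq:diag} is that $A\ge0$ and
\begin{equation}\label{eq:guess}
\sum_{i,j}\frac{|k_{ij}|^2}{(h_i+h_j)(1+h_i+h_j)}<\infty .
\end{equation}
We show that these conditions are not sufficient. On $\bigoplus_{n\ge3}\C^2$
take the blocks
\[ h^{(n)}=\begin{pmatrix}1/n&0\\0&n\end{pmatrix},\qquad
k^{(n)}v=K\overline v,\qquad
K=\begin{pmatrix}\varepsilon/n&\kappa\\\kappa&0\end{pmatrix}, \]
where $\varepsilon=1/\log n$ and $\kappa^2=1-\varepsilon$. The matrices
$h^{(n)}\pm K$ have determinants $2\varepsilon$ and $0$, so that $A\ge0$. The
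operator $k$ is bounded. The $n$-th block contributes at most
$\varepsilon^2/(2n)+2/n^2$ to \eqref{eq:guess}, so this sum converges.

The two frequencies of the $n$-th block of $A+s$ are the square roots of the
eigenvalues of $P:=(h^{(n)}+s+K)(h^{(n)}+s-K)$. The square of their sum is
$\tr P+2\sqrt{\det P}$. Put
\begin{gather*}
\sigma_s:=n+n^{-1}+2s,\qquad p_s:=(n^{-1}+s)(n+s)-\kappa^2,\\
R_s:=4\kappa^2+\frac{\varepsilon^2}{n^2}
+2\Big(p_s-\sqrt{p_s^2-\varepsilon^2(1+s/n)^2}\Big).
\end{gather*}
Then this square equals $\sigma_s^2-R_s$. For $0\le s\le1$, the infimum of the
normally ordered Hamiltonian of the block is therefore
\[ e_n(s)=\tfrac12\Big(\sqrt{\sigma_s^2-R_s}-\sigma_s\Big)
=-\frac{R_s}{4n}+O(n^{-2}). \]
Now $p_0=\varepsilon$ gives $R_0=4\kappa^2+2\varepsilon+O(n^{-2})$, whereas
$R_s=4\kappa^2+O(n^{-1})$ for $\frac12\le s\le1$. The function $\nu$ is
additive over the blocks. Applying \eqref{eq:energy} to each of them, we find
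\[ \int_{1/2}^1\nu=\sum_nO(n^{-2})<\infty,\qquad
\int_0^1\nu=\sum_n\Big(\frac1{2n\log n}+O(n^{-2})\Big)=\infty . \]
So $A$ has a quantization, and it is unbounded from below.
\end{ex}

\end{document}
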